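\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the characterization of optimal stationary couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\"uschendorf and Sei showed that shifted sums of gradients of a convex function give optimal stationary couplings. We prove the converse. For stationary processes, and for random fields on amenable groups, the optimal equivariant maps for squared distance are exactly the $L^2$-limits of their maps. Couplings not induced by a map are characterized similarly. Only second moments are assumed. The converse fails on every nonamenable group, already for a real i.i.d.\ source. We enlarge the construction by auxiliary coordinates and obtain a characterization that holds on all countable groups. For processes with compact range we also prove the converse for general costs of non-negative cross curvature.
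\end{abstract}

\section{Introduction}

Gray, Neuhoff and Shields (1975) showed that the $\bar\varrho$ distance between two stationary processes, a limit of transportation costs per coordinate, is the value of a single coupling problem. For squared distance and laws $\mu,\nu$ on $(\R^m)^\Z$ this problem is
\begin{equation}\label{eq:problem}
\bar\varrho_s(\mu,\nu)=\inf\{E|X_0-Y_0|^2\mid (X,Y)\sim\Gamma\in M_s(\mu,\nu)\},
\end{equation}
where $M_s(\mu,\nu)$ is the set of jointly stationary laws with marginals $\mu,\nu$. A minimizer is called an \emph{optimal stationary coupling}. The same problem can be posed for random fields indexed by a countable group $G$.

For random vectors the optimal couplings are completely known. By R\"uschendorf and Rachev (1990) and Brenier (1991), square integrable vectors $X,Y$ are optimally coupled if and only if
\begin{equation}\label{eq:classical}
Y\in\partial h(X)\quad\text{a.s.}
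\end{equation}
for some proper lower semicontinuous convex function $h$. R\"uschendorf and Sei (2012), cited below as [RS], found a stationary version of the sufficiency of \eqref{eq:classical}. If $f$ is convex on $(\R^m)^n$ and $S$ is the sliding block code with
\begin{equation}\label{eq:RS}
S_0(x)=\sum_{k=0}^{n-1}\partial_kf(x_{-k},\dots,x_{-k+n-1}),
\end{equation}
then $(X,S(X))$ is an optimal stationary coupling for every stationary $X$, under square integrability assumptions. They extended this to arbitrary groups and, under a curvature condition, to general costs ([RS, Theorems 2.3, 2.4, 3.7, 4.1], numbered as in the arXiv version). These results do not say which optimal couplings the construction reaches.

Later work has clarified the dual problem. Kantorovich duality under invariance constraints is due to Lopes and Mengue (2012) and Zaev (2015), who also gave a necessary monotonicity condition; see further Orbanz (2024) and Guo and McGoff (2026). Kolesnikov and Zaev (2017) constructed optimal maps for certain Gibbs measures, and O'Connor, McGoff and Nobel (2021) estimated optimal stationary couplings from blocks. Closest in spirit is the work of Gangbo, Jekel, Nam and Shlyakhtenko (2022), who characterized optimal couplings in free probability by convex functionals of the law. We are not aware of a converse to the theorem of [RS], even for $G=\Z$.

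In Section \ref{sec:2} we prove this converse for processes and for amenable groups. An equivariant map is optimal if and only if it is an $L^2$-limit of maps \eqref{eq:RS}. An arbitrary stationary coupling $(X,Y)$ is optimal if and only if, for each $t>0$, $Y$ is a limit of such maps evaluated at $X+tY$. No ergodicity, mixing or absolute continuity is required. For i.i.d.\ sources this gives an exact analogue of \eqref{eq:classical}.

Since the theorem of [RS] holds on every group, one would like the converse on every group as well. In Section \ref{sec:3} we show that it holds precisely on the amenable ones. We also identify what is missing on the others: if $f$ may depend on finitely many auxiliary coordinates per site, which are then minimized out, the characterization is valid for all countable groups. Section \ref{sec:4} treats general cost functions.

\section{Characterization of optimal couplings w.r.t.\ squared distance}\label{sec:2}

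Let $G$ be a countable group with unit $e$, acting on $\Omega=(\R^m)^G$ by $(gx)_h=x_{g^{-1}h}$. Processes correspond to $G=\Z$. By a \emph{field} we mean a stationary random field $X$ with $E|X_e|^2<\infty$. Unless stated otherwise, fields occurring together are jointly stationary, possibly on an enlarged probability space. Put
\[
\ip XY=E[X_e\cdot Y_e],\qquad \|X\|^2=\ip XX,\qquad
C(\mu,\nu)=\sup\{\ip XY\mid X\sim\mu,\ Y\sim\nu\}.
\]
Then $(X,Y)$ is optimal if and only if $\ip XY=C(\mu,\nu)$.

An equivariant map $S$ is determined by $S_e$ through $S_h(x)=S_e(h^{-1}x)$. We write $S\in L^2(\mu)$ if $S_e$ is square integrable, and call $S$ \emph{optimal} for $\mu$ if $(X,S(X))$ is optimal for $X\sim\mu$. A function on $\Omega$ is \emph{local} if it depends on finitely many coordinates.

We often \emph{glue} two stationary laws along a common marginal, making them conditionally independent given that marginal. Conditional distributions are a.s.\ unique and hence equivariant, so the glued law is stationary (cf.\ [RS, Appendix A]).

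\begin{lemma}\label{lem:basic}
Let $X\sim\mu$, $X'\sim\mu'$ and $Y\sim\nu$ be fields.
\begin{enumerate}[a)]
\item $(X,Y)$ is optimal if and only if $\ip{\tilde X-X}{Y}\le0$ for all fields $\tilde X\eqd X$.
\item $|C(\mu,\nu)-C(\mu',\nu)|\le\|X-X'\|\,\|Y\|$, and likewise in the second argument. In particular, $L^2$-limits of optimal couplings are optimal.
\item If $(X,Y)$ is optimal, then so are $(X,E[Y|X])$ and $(X+tY,Y)$ for $t>0$. Moreover, $Y$ is an equivariant function of $X+tY$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a), glue a competing coupling to $(X,Y)$ along $Y$. For b), glue a coupling of $\mu$ and $\nu$ to $(X,X')$ along $X$ and use the Cauchy--Schwarz inequality.

c) Given $\tilde X\eqd X$, we may take it conditionally independent of $Y$ given $X$. Then $\ip{\tilde X-X}{E[Y|X]}=\ip{\tilde X-X}{Y}\le0$. Next let $Z=X+tY$. By gluing, any $\tilde Z\eqd Z$ has the form $\tilde X+t\tilde Y$ with $(\tilde X,\tilde Y)\eqd(X,Y)$. Hence
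\[
\ip{\tilde Z-Z}{Y}=\ip{\tilde X-X}{Y}+t\ip{\tilde Y-Y}{Y}\le0 .
\]
Finally, let $(\tilde X,\tilde Y)$ be a conditionally independent copy of $(X,Y)$ given $Z$. Applying a) to both pairs gives $\ip{X-\tilde X}{Y-\tilde Y}\ge0$. Since $X-\tilde X=-t(Y-\tilde Y)$, we get $Y=\tilde Y$, and so $Y=E[Y|Z]$.
\end{proof}

The passage to $X+tY$ is the parametrization of Minty (1962); Gangbo et al.\ (2022) use it in a similar way.

Let $f$ be a finite convex function of the coordinates in a finite set $F\subset G$, and let $(\partial_gf)_{g\in F}$ be a measurable choice of subgradient. The map of [RS] is the equivariant map $Df$ with
\begin{equation}\label{eq:Df}
(Df)_e(x)=\sum_{g\in F}(\partial_gf)(gx).
\end{equation}
If all $\partial_gf(X)$ are square integrable, then for every field $V$ stationarity gives
\begin{equation}\label{eq:shift}
\sum_{g\in F}E[\partial_gf(X)\cdot V_g]=\ip{Df(X)}{V}.
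\end{equation}
Let $\mathcal F_0$ be the class of local convex functions with Lipschitz gradient. For $f\in\mathcal F_0$, convexity and \eqref{eq:shift} show that $\Phi(\mu)=\int f\,d\mu$ and $S^\Phi_\mu=Df$ form a potential in the following sense.

\begin{definition}\label{def:pot}
A \emph{potential} is a real function $\Phi$ on the laws of fields, together with equivariant maps $S_\mu^\Phi\in L^2(\mu)$, such that
\begin{equation}\label{eq:subgrad}
\Phi(\mu')\ge\Phi(\mu)+\ip{S^\Phi_\mu(X)}{X'-X}\qquad\text{for all fields }X\sim\mu,\ X'\sim\mu'.
\end{equation}
Let $\mathcal P$ be a family of potentials which is closed under sums and positive multiples, the maps being added and multiplied accordingly. We call $\mathcal P$ \emph{complete} if for every $\mu$, every law $\nu$ of a field with values in a finite set, and every $\eps>0$, some $\Phi\in\mathcal P$ satisfies
\begin{equation}\label{eq:complete}
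\Phi(\mu')\ge C(\mu',\nu)\ \text{ for all }\mu',\qquad \Phi(\mu)\le C(\mu,\nu)+\eps .
\end{equation}
\end{definition}

Completeness only asks for the approximation of optimal values. The next result turns it into an approximation of optimal maps, although optimal couplings are not assumed to be unique.

\begin{proposition}\label{prop:sep}
Let $\mathcal P$ be complete and let $\mathcal K(\mu)$ be the closure of $\{S^\Phi_\mu\mid\Phi\in\mathcal P\}$ in $L^2(\mu)$.
\begin{enumerate}[a)]
\item A map $S\in L^2(\mu)$ is optimal for $\mu$ if and only if $S\in\mathcal K(\mu)$.
\item A pair of fields $(X,Y)$ is optimal if and only if for every $t>0$ we have $Y=S(X+tY)$ for some $S\in\mathcal K(\lambda_t)$, where $\lambda_t$ is the law of $X+tY$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) By \eqref{eq:subgrad} with $\mu'=\mu$ and Lemma \ref{lem:basic}, all elements of $\mathcal K(\mu)$ are optimal. For the converse we first note that
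\begin{equation}\label{eq:order}
\Phi(\mu)\le\Phi(\mu')\ \text{ for all }\Phi\in\mathcal P\quad\Longrightarrow\quad C(\mu,\nu)\le C(\mu',\nu)\ \text{ for all }\nu .
\end{equation}
Indeed, for finitely valued $\nu$, completeness at $\mu'$ gives $C(\mu,\nu)\le\Phi(\mu)\le\Phi(\mu')\le C(\mu',\nu)+\eps$. The general case follows by coordinatewise discretization and Lemma \ref{lem:basic} b).

Suppose that $S$ is optimal and $S\notin\mathcal K(\mu)$, and let $X\sim\mu$. Since $\mathcal K(\mu)$ is a closed convex cone, there is $V\in L^2(\mu)$ with
\[
\ip{V(X)}{S(X)}<0,\qquad \ip{V(X)}{S^\Phi_\mu(X)}\ge0\quad\text{for all }\Phi\in\mathcal P .
\]
Choose $\eps>0$ so small that $Y=S(X)+\eps X$ still satisfies $\ip{V(X)}{Y}<0$, and let $\nu$ be the law of $Y$. For all $\tilde X\eqd X$, optimality of $S$ gives
\begin{equation}\label{eq:strict}
\ip{X-\tilde X}{Y}\ge\eps\ip{X-\tilde X}{X}=\tfrac\eps2\|X-\tilde X\|^2 .
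\end{equation}

Let $\mu_t$ be the law of $X+tV(X)$, $t>0$. By \eqref{eq:subgrad}, $\Phi(\mu_t)\ge\Phi(\mu)$ for all $\Phi\in\mathcal P$. So $C(\mu_t,\nu)\ge\ip XY$ by \eqref{eq:order}. By gluing there is a field $X^t\eqd X$ with $\ip{X^t+tV(X^t)}{Y}\ge\ip XY-t^2$. With \eqref{eq:strict} this yields
\begin{equation}\label{eq:key}
\tfrac\eps2\|X-X^t\|^2\le t\ip{V(X^t)}{Y}+t^2 .
\end{equation}
As $\|V(X^t)\|=\|V(X)\|$, we obtain $\|X-X^t\|\to0$ for $t\to0$. All $X^t$ have law $\mu$, so approximating $V_e$ in $L^2(\mu)$ by local Lipschitz functions shows that $\|V(X^t)-V(X)\|\to0$. Dividing \eqref{eq:key} by $t$ and letting $t\to0$ gives $\ip{V(X)}{Y}\ge0$, a contradiction.

b) Necessity follows from Lemma \ref{lem:basic} c) and part a). Conversely, the condition makes every $(X+tY,Y)$ optimal, and we let $t\to0$.
\end{proof}

Implication \eqref{eq:order} is a stationary relative of the description of the convex order by Wiesel and Zhang (2022). To verify completeness we use a form of the duality with linear constraints of Zaev (2015). Let $A\subset\R^m$ be finite. Let $\mathcal M$ be the set of all probability measures on $\Omega\times A^G$, stationary or not, with first marginal $\mu$. For finite $F\subset G$ put $b_F(x,w)=|F|^{-1}\sum_{g\in F}x_g\cdot w_g$.

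\begin{lemma}\label{lem:minimax}
Let $\mathcal L$ be a linear space of bounded continuous functions on $\Omega\times A^G$, each depending on finitely many coordinates of $w$. Assume that the set $\mathcal M_{\mathcal L}$ of all $\pi\in\mathcal M$ annihilating $\mathcal L$ is not empty. Then
\[
\max_{\pi\in\mathcal M_{\mathcal L}}\int b_F\,d\pi=\inf_{\theta\in\mathcal L}\int\max_w\,\big(b_F(x,w)+\theta(x,w)\big)\,\mu(dx).
\]
\end{lemma}

\begin{proof}
The set $\mathcal M$ is convex and weakly compact. The function $(\pi,\theta)\mapsto\int(b_F+\theta)\,d\pi$ is affine in each argument. It is continuous in $\pi$ because the first marginal is fixed and integrable. By the minimax theorem (Sion, 1958), $\max_\pi\inf_\theta=\inf_\theta\max_\pi$. These two expressions are the two sides of the assertion.
\end{proof}

Recall that $G$ is \emph{amenable} if there are finite sets $F_n$ with $|F_nh\,\triangle\,F_n|/|F_n|\to0$ for all $h\in G$. This includes $\Z$ and $\Z^d$.

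\begin{theorem}[Characterization for processes and amenable groups]\label{thm:amenable}
Let $G$ be amenable and let $X$ be a field with law $\mu$.
\begin{enumerate}[a)]
\item A map $S\in L^2(\mu)$ is optimal for $\mu$ if and only if there are $f_n\in\mathcal F_0$ with
\[\|Df_n(X)-S(X)\|\to0.\]
\item A pair of fields $(X,Y)$ is optimal if and only if for every $t>0$ there are $f_n\in\mathcal F_0$ with
\[\|Df_n(X+tY)-Y\|\to0.\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:sep} it suffices to verify \eqref{eq:complete} with $\Phi(\mu)=\int f\,d\mu$, $f\in\mathcal F_0$. Let $\nu$ live on $A^G$ with $A$ finite. Let $\mathcal L$ consist of the local functions $\psi(w)$ with $\int\psi\,d\nu=0$. Then $\mathcal M_{\mathcal L}$ is the set of all couplings of $\mu$ and $\nu$.

Let $\pi_n\in\mathcal M_{\mathcal L}$ maximize $\int b_{F_n}d\pi$. As in [RS, Theorem 3.3], let $\bar\pi_n$ be the average over $g\in F_n$ of the images of $\pi_n$ under $g^{-1}$. Then $\int x_e\cdot w_e\,d\bar\pi_n=\int b_{F_n}d\pi_n$, and all limit points of $(\bar\pi_n)$ lie in $M_s(\mu,\nu)$. Hence $\limsup_n\int b_{F_n}d\pi_n\le C(\mu,\nu)$. By Lemma \ref{lem:minimax} there are $F$ and $\psi\in\mathcal L$ such that the affine functions $\ell_w(x)=b_F(x,w)+\psi(w)$ satisfy
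\[
\int\max_w\ell_w\,d\mu\le C(\mu,\nu)+\eps/2 .
\]
There are only finitely many distinct $\ell_w$, say $N$. Summing over these, put
\begin{equation}\label{eq:lse}
f=\beta^{-1}\log\sum_w e^{\beta\ell_w},\qquad\text{so that}\qquad \max_w\ell_w\le f\le\max_w\ell_w+\beta^{-1}\log N .
\end{equation}
Then $f\in\mathcal F_0$, and $\int f\,d\mu\le C(\mu,\nu)+\eps$ for large $\beta$. For any fields $X'\sim\mu'$ and $Y'\sim\nu$ we have $Ef(X')\ge E\ell_{Y'}(X')=\ip{X'}{Y'}$. Thus $\int f\,d\mu'\ge C(\mu',\nu)$.
\end{proof}

The limits cannot be omitted. The inverse linear filter in [RS, Remark 2.2 c)] is optimal for Gaussian white noise but has infinite range. For i.i.d.\ sources, however, the limits can be described directly.

\begin{corollary}\label{cor:iid}
Let $G$ be amenable, let $X\sim\mu$ be an i.i.d.\ field and let $S\in L^2(\mu)$. Then $S$ is optimal if and only if the following holds. For every finite $F\subset G$ and almost every configuration $z$ outside $F$ there is a proper lower semicontinuous convex function $h_z$ on $(\R^m)^F$ with
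\[
S_F(X_F,z)\in\partial h_z(X_F)\quad\text{a.s.}
\]
\end{corollary}

\begin{proof}
For $f\in\mathcal F_0$, the map $x_F\mapsto(Df)_F(x_F,z)$ is the gradient of the convex function $\sum_gf(g^{-1}(x_F,z))$, where the sum runs over the finitely many terms involving $x_F$. It is therefore cyclically monotone. If $S$ is optimal, then by Theorem \ref{thm:amenable} it is an a.s.\ limit of such maps. So for almost every $z$ the map $S_F(\cdot,z)$ is cyclically monotone on a set of full measure, and Rockafellar's theorem provides $h_z$.

Conversely, let $\tilde X\eqd X$. By \eqref{eq:classical}, $E[(\tilde X_F-X_F)\cdot S_F(X_F,z)]\le0$ for almost every $z$. Integrating over $z$ and using independence and stationarity, we get
\[
\frac1{|F|}\sum_{g\in F}E\Big[(\tilde X_e-X_e)\cdot E[S_e(X)\mid X_{g^{-1}F}]\Big]\le0 .
\]
Take $F=F_n$. For each finite $K\subset G$ the proportion of $g\in F_n$ with $K\subset g^{-1}F_n$ tends to one. Hence the left side converges to $\ip{\tilde X-X}{S(X)}$, and Lemma \ref{lem:basic} a) applies.
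\end{proof}

\section{Random fields on arbitrary groups}\label{sec:3}

Amenability was used above only to average the couplings $\pi_n$. Without it we impose stationarity by Lagrange multipliers, and treat the multipliers as additional coordinates. They resemble the messages in linear programming relaxations of graphical models (Wainwright and Jordan, 2008).

For $k\ge1$ let $\mathcal F_k$ be the class of local functions $f(x,u)$ on $(\R^m\times\R^k)^G$ with Lipschitz gradient such that $f(x,u)-\delta|u_e|^2$ is convex for some $\delta>0$. Write $Df=(D_xf,D_uf)$ for the map \eqref{eq:Df} in dimension $m+k$.

\begin{lemma}\label{lem:aux}
Let $f\in\mathcal F_k$ and let $X\sim\mu$ be a field. There is a unique equivariant $\R^k$-valued map $U_\mu\in L^2(\mu)$ with $D_uf(X,U_\mu(X))=0$. The pair
\begin{equation}\label{eq:Sf}
\Phi_f(\mu)=Ef(X,U_\mu(X)),\qquad S^f_\mu(X)=D_xf(X,U_\mu(X))
\end{equation}
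is a potential, and $\Phi_f(\mu)\le Ef(X,U(X))$ for all equivariant $U\in L^2(\mu)$.
\end{lemma}

\begin{proof}
The functional $U\mapsto Ef(X,U(X))$ on $L^2(\mu)$ is continuous and strongly convex. By \eqref{eq:shift} its gradient is $D_uf(X,U(X))$. So it has exactly one critical point $U_\mu$, which is its minimizer. For a field $X'\sim\mu'$, convexity of $f$ and \eqref{eq:shift} give
\[
Ef(X',U_{\mu'}(X'))\ge Ef(X,U_\mu(X))+\ip{S^f_\mu(X)}{X'-X},
\]
since the term containing $D_uf$ vanishes.
\end{proof}

In other words, $Df$ sends $(X,U_\mu(X))$ to $(S^f_\mu(X),0)$, and we discard the last $k$ coordinates of this coupling. The field $U_\mu(X)$ can be computed by the gradient iteration $U\mapsto U-\tau D_uf(X,U)$, which is a contraction in $L^2$ for small $\tau>0$.

\begin{theorem}[Characterization for arbitrary groups]\label{thm:all}
Let $G$ be any countable group and let $X$ be a field with law $\mu$.
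\begin{enumerate}[a)]
\item A map $S\in L^2(\mu)$ is optimal for $\mu$ if and only if it is an $L^2(\mu)$-limit of maps $S_\mu^{f_n}$ with $f_n\in\bigcup_k\mathcal F_k$.
\item A pair of fields $(X,Y)$ is optimal if and only if for every $t>0$ there are $f_n\in\bigcup_k\mathcal F_k$ with $\|S_{\lambda_t}^{f_n}(X+tY)-Y\|\to0$, where $\lambda_t$ is the law of $X+tY$.
\end{enumerate}
\end{theorem}

\begin{proof}
The potentials \eqref{eq:Sf} are closed under positive multiples. They are also closed under sums, as one sees from $f^1(x,u^1)+f^2(x,u^2)$. By Proposition \ref{prop:sep} it remains to prove \eqref{eq:complete}.

Let $\nu$ live on $A^G$ with $A$ finite. Let $\mathcal L$ consist of all functions
\[
\theta(x,w)=\psi(w)+\sum_{j=1}^k\big(a_j(x)\varphi_j(w)-a_j(g_jx)\varphi_j(g_jw)\big),
\]
where $k\ge1$, $g_j\in G$, the $a_j$ are bounded and continuous, $\psi$ and the $\varphi_j$ are local, and $\int\psi\,d\nu=0$. Then $\mathcal M_{\mathcal L}=M_s(\mu,\nu)$. Lemma \ref{lem:minimax} with $F=\{e\}$ gives $\theta\in\mathcal L$ with
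\begin{equation}\label{eq:dual}
\int\max_w\,(x_e\cdot w_e+\theta(x,w))\,\mu(dx)\le C(\mu,\nu)+\eps/2 .
\end{equation}
We replace the functions $a_j$ by free variables and put
\[
\ell_w(x,u)=x_e\cdot w_e+\psi(w)+\sum_{j=1}^k\big(u^j_e\,\varphi_j(w)-u^j_{g_j^{-1}}\,\varphi_j(g_jw)\big).
\]
This is a finite family of affine functions of $(x,u)$. As in \eqref{eq:lse}, define
\[
f(x,u)=\beta^{-1}\log\sum_we^{\beta\ell_w(x,u)}+\delta|u_e|^2,\qquad\text{so that } f\in\mathcal F_k .
\]
The equivariant map $U_h^j(x)=a_j(h^{-1}x)$ is bounded, and $\ell_w(x,U(x))=x_e\cdot w_e+\theta(x,w)$. For large $\beta$ and small $\delta$, \eqref{eq:dual} therefore gives
\[
\Phi_f(\mu)\le Ef(X,U(X))\le C(\mu,\nu)+\eps .
\]

Now let $X'\sim\mu'$ and $Y'\sim\nu$ be fields and put $U'=U_{\mu'}(X')$. Since $(U',Y')$ is stationary and $U'_{g_j^{-1}}=(g_jU')_e$, each term of the sum in $\ell_{Y'}(X',U')$ has expectation zero. Hence $\Phi_f(\mu')\ge E\ell_{Y'}(X',U')=\ip{X'}{Y'}$, and so $\Phi_f(\mu')\ge C(\mu',\nu)$.
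\end{proof}

We next show that the auxiliary coordinates cannot be avoided. The reason is that the maps \eqref{eq:Df} also beat certain non-stationary competitors. Mester (2013) showed that a monotone coupling of invariant fields need not have an invariant version, and our example has a similar flavour. Its use of parities on a tree is related to an example of Ornstein and Weiss (1987).

\begin{theorem}[Necessity of amenability]\label{thm:nonamenable}
Let $G$ be a countable nonamenable group and $m=1$. Let $\mu$ be the law of the i.i.d.\ field
\[
X_g=2\omega_g+\sigma_g+R_g ,
\]
where $\omega_g,\sigma_g$ are fair signs, the $R_g$ have an arbitrary common law on $[-\frac1{16},\frac1{16}]$, and all these variables are independent. Then some bounded optimal map for $\mu$ is not an $L^2(\mu)$-limit of maps \eqref{eq:Df}, even if arbitrary finite convex $f$ and arbitrary measurable subgradients are allowed.
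\end{theorem}

In particular, the source may have a smooth density.

\begin{proof}
Note that $\omega=\operatorname{sign}X$, $\sigma$ and $R$ are functions of $X$. Fix a large integer $d$. By Lemma \ref{lem:forest} there are a partition $G=A\cup B$ with $P(e\in A)=\frac12$ and a $d$-regular forest on $G$ whose edges join $A$ to $B$, both equivariant functions of $\omega$. We write $\sim$ for adjacency. Define fields $\xi,\kappa,V$ by
\begin{align*}
\xi_v&=\prod_{b\sim v}\sigma_b, & \kappa_v&=1, & V_v&=\sigma_v-\xi_v && (v\in A),\\
\xi_b&=\sigma_b, & \kappa_b&=\tfrac34d, & V_b&=\frac{\sigma_b}{d-1} && (b\in B),
\end{align*}
and put $W_g=\kappa_g\xi_g$. All of them are equivariant functions of $X$, and
\begin{equation}\label{eq:VW}
|V_e|\le2,\qquad\ip V\omega=0,\qquad \ip VW=-\frac12+\frac{3d}{8(d-1)} .
\end{equation}
We shall see that $V$ separates an optimal map from all maps \eqref{eq:Df}.

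\smallskip\noindent
\emph{Step 1: $\ip{V}{Df(X)}\ge0$ for every convex $f$.}
Enumerate $G$. In each tree start at the first vertex and always move to the first neighbour not yet visited. Orient the tree towards the end of this ray. Every vertex then has one parent and $d-1$ children. The orientation is a measurable, but not an equivariant, function of $\omega$.

Using new independent randomness, let each $v\in A$ choose a fair sign $\tau_v$ and one of its children $b$ uniformly. Put $Z_b=\tau_v$ for this child and $Z_b=1$ for the other children. This defines $Z_b$ for all $b\in B$, and $E[Z_b|X]=1-\frac1{d-1}$.

The products $\zeta_v=\prod_{b\sim v}Z_b$, $v\in A$, are i.i.d.\ fair signs given $X$. Indeed, $\zeta_v$ equals either $\tau_v$ or $\tau_v\tau_{v'}$, where $v'$ is the grandparent of $v$. A nonempty finite set $I\subset A$ contains a vertex $v$ with no grandchild in $I$. Then $\tau_v$ occurs exactly once in $\prod_{u\in I}\zeta_u$, so this product has conditional mean zero.

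Now put $\tilde\sigma_b=\sigma_bZ_b$ on $B$ and $\tilde\sigma_v=\xi_v=\zeta_v\prod_{b\sim v}\tilde\sigma_b$ on $A$. Given $(\omega,R)$, the signs $(\tilde\sigma_b)_{b\in B}$ are i.i.d.\ fair and independent of $\zeta$. Hence all $\tilde\sigma_g$ are i.i.d.\ fair given $(\omega,R)$, and $\tilde X=2\omega+\tilde\sigma+R$ has law $\mu$. We do not claim that $(X,\tilde X)$ is stationary. We only use that
\[
X_g-E[\tilde X_g|X]=V_g\qquad\text{for all }g\in G .
\]
As $X$ is bounded, so are $f(X)$ and $\partial_gf(X)$. By convexity, and by \eqref{eq:shift} for the stationary pair $(X,V)$,
\[
0=Ef(\tilde X)-Ef(X)\ge\sum_{g\in F}E[\partial_gf(X)(\tilde X_g-X_g)]=-\ip{Df(X)}{V}.
\]

\smallskip\noindent
\emph{Step 2: a sequence of optimal couplings.}
For $K\in\mathbb N$ choose fields $(\omega^K,W^K)\eqd(\omega,W)$, jointly stationary with $X$, which maximize $\ip{X}{K\omega^K+W^K}$. They exist by compactness. By gluing, $(X,K\omega^K+W^K)$ is an optimal coupling. So by Lemma \ref{lem:basic} c),
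\[
S^K(X)=E[K\omega^K+W^K\mid X]
\]
is a bounded optimal map. Put $\eps_K=P(\omega^K_e\ne\omega_e)$. We compare with the competitor $(\omega,W)$ and use $|X_e|\ge\frac12$ to get
\begin{equation}\label{eq:pin}
K\eps_K\le K\ip{X}{\omega-\omega^K}\le\ip{X}{W^K-W}.
\end{equation}
In particular $\eps_K\to0$. Along a subsequence, $(X,\omega^K,W^K)$ therefore converges in law to a stationary triple $(X,\omega,W')$ with $(\omega,W')\eqd(\omega,W)$. Because the law of $X$ is fixed, $E[h(X)W^K_e]\to E[h(X)W_e']$ for every bounded measurable $h$. With $\theta=E|W'_e-W_e|$, \eqref{eq:pin} gives along this subsequence
\begin{equation}\label{eq:Delta}
0\le\limsup K\eps_K\le\ip{X}{W'-W}\le4\theta .
\end{equation}

\smallskip\noindent
\emph{Step 3: $\theta$ is small.}
Since $(\omega,W')\eqd(\omega,W)$, we have $W'_g=\kappa_g\xi'_g$ with signs $\xi'_g$ that satisfy $\xi'_v=\prod_{b\sim v}\xi'_b$ for all $v\in A$. Call $g$ \emph{flipped} if $\xi'_g\ne\sigma_g$, and put
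\[
p=P(e\text{ flipped}\mid e\in B),\qquad q=P(e\text{ flipped}\mid e\in A).
\]
We use the mass transport identity $E\sum_hM(e,h)=E\sum_hM(h,e)$. It holds for every nonnegative array $M$ whose law is invariant under the diagonal action of $G$.

If $v\in A$ and $\xi'_v\ne\xi_v$, then $v$ has a flipped neighbour. By mass transport, $P(\xi'_e\ne\xi_e\mid e\in A)\le dp$. Therefore
\begin{equation}\label{eq:theta}
\theta\le dp+\tfrac34dp\le2dp .
\end{equation}
Moreover $\ip{\omega}{W'-W}=0$, $\ip{\sigma}{W'-W}=\frac12-q-\frac34dp$ and $|\ip{R}{W'-W}|\le\theta/16\le\frac18dp$. So \eqref{eq:Delta} implies
\begin{equation}\label{eq:lower}
\tfrac12-q\ge\tfrac58dp .
\end{equation}

Call $v\in A$ \emph{odd} if $\sigma_v\ne\xi_v$. Given $\omega$, the vertices of $A$ are odd independently with probability $\frac12$. The number $N_b$ of odd neighbours of $b\in B$ thus exceeds $\frac9{16}d$ with probability at most $e^{-d/128}$, by Hoeffding's inequality. An odd vertex is flipped or has a flipped neighbour. Sending unit mass from each odd vertex to each of its flipped neighbours, we obtain
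\[
\tfrac12\le q+E[N_e1_{\{e\text{ flipped}\}}\mid e\in B]\le q+\tfrac9{16}dp+de^{-d/128}.
\]
Together with \eqref{eq:lower} this gives $p\le16e^{-d/128}$. Hence $\theta\le32de^{-d/128}$ by \eqref{eq:theta}.

\smallskip\noindent
\emph{Step 4: conclusion.}
By \eqref{eq:VW},
\[
\ip{V}{S^K(X)}=K\ip{V}{\omega^K-\omega}+\ip{V}{W^K}\le4K\eps_K+\ip{V}{W^K}.
\]
Along the subsequence, \eqref{eq:Delta} and Step 3 now yield
\[
\limsup\,\ip{V}{S^K(X)}\le\ip VW+18\theta\le-\frac12+\frac{3d}{8(d-1)}+576\,de^{-d/128}.
\]
The right side tends to $-\frac18$ as $d\to\infty$. For suitable $d$ and $K$ we thus have $\ip{V}{S^K(X)}<0$. By Step 1, $S^K$ is not a limit of maps \eqref{eq:Df}.
\end{proof}

Combining Theorems \ref{thm:amenable} and \ref{thm:nonamenable} we obtain the following.

\begin{corollary}\label{cor:dichotomy}
For a countable group $G$ the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is amenable.
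\item For every $m$ and every $\mu$, the optimal maps form the $L^2(\mu)$-closure of the maps $Df$, $f\in\mathcal F_0$.
\item The same holds for $m=1$ and all bounded i.i.d.\ sources.
\end{enumerate}
\end{corollary}

\begin{remark}
On every nonamenable group some of the maps $S^f_\mu$ lie outside the closure of the maps of [RS], by Theorems \ref{thm:all} and \ref{thm:nonamenable}. So \eqref{eq:Sf} also gives optimal couplings that were not available before. The maps $S^f_\mu$ have infinite range in general. We leave open whether, on a nonamenable group, they can be replaced by optimal sliding block codes of some other form.
\end{remark}

\section{A converse for general cost functions}\label{sec:4}

As in [RS, Section 4] we now take $G=\Z$ and minimize $Ec(X_0,Y_0)$ over stationary couplings. Let $E_1,E_2\subset\R^m$ be open and let $c\in C^1(E_1\times E_2)$, with partial gradients $c_x$ and $c_y$. We make two assumptions.
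\begin{itemize}
\item[{[C1]}] The maps $c_x(x,\cdot)$ and $c_y(\cdot,y)$ are injective, and the sets $U_x=c_x(x,E_2)$ are convex.
\end{itemize}
Let $\eta_x:U_x\to E_2$ be the inverse of $c_x(x,\cdot)$. By invariance of domain, $\eta_x(p)$ is jointly continuous in $(x,p)$.
\begin{itemize}
\item[{[C2]}] For all $x,z\in E_1$ the function $p\mapsto c(x,\eta_x(p))-c(z,\eta_x(p))$ is convex on $U_x$.
\end{itemize}
Condition [C2] is the convex stability of [RS]. For smooth bi-twisted and bi-convex costs it is equivalent to non-negative cross curvature (Kim and McCann, 2012; see [RS, Proposition 4.8]).

Put $c_n(x,y)=\frac1n\sum_{k=0}^{n-1}c(x_k,y_k)$. Let $f:E_1^n\to\R$ be $c_n$-concave and let $(F_0,\dots,F_{n-1})$ be a measurable $c_n$-supergradient of $f$. This means that $z\mapsto c_n(z,F(x))-f(z)$ is minimal at $z=x$. Under [C1] and [C2] the equivariant map constructed in [RS] is given by
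\begin{equation}\label{eq:RSc}
S_0(x)=\eta_{x_0}\Big(\frac1n\sum_{k=0}^{n-1}c_x\big(x_0,F_k(x_{-k},\dots,x_{-k+n-1})\big)\Big).
\end{equation}
By [RS, Theorem 4.1], $(X,S(X))$ is an optimal stationary $c$-coupling under integrability conditions. These hold if $X_0$ and the $F_k$ take values in compact subsets of $E_1$ and $E_2$.

\begin{theorem}[Characterization of optimal stationary $c$-couplings by maps]\label{thm:cost}
Assume {\rm[C1]} and {\rm[C2]}. Let $X\sim\mu$ be stationary with values in a compact set $K_1\subset E_1$. Let $S$ be equivariant, with $S_0$ taking values in a compact set $K_2\subset E_2$. Then $(X,S(X))$ is an optimal stationary $c$-coupling if and only if $S_0(X)$ is a limit in probability of maps \eqref{eq:RSc} whose functions $F_k$ all take values in one compact subset of $E_2$.
\end{theorem}

\begin{proof}
For compact $K\subset E_2$ the set
\[
\widehat K=\{\eta_x(p)\mid x\in K_1,\ p\in\operatorname{conv}c_x(x,K)\}
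\]
is compact, by Carath\'eodory's theorem and continuity of $\eta$. As in Lemma \ref{lem:basic} a), a pair $(X,Y)$ is optimal if and only if $Ec(X_0,Y_0)\le Ec(\tilde X_0,Y_0)$ for all jointly stationary $\tilde X\eqd X$. This inequality passes to limits in probability within $\widehat K$, which proves sufficiency.

Now let $S$ be optimal. We first perturb $S$ so that the optimal coupling becomes unique. Take a closed ball $B\subset E_2$ with centre $y^*$, and put
\[
\varphi(x)=\min_{y\in B}\big(c(x,y)+\lambda|y-y^*|^2\big),\qquad x\in K_1 .
\]
Let $T(x)$ be a measurable minimizer. For large $\lambda$ all minimizers are interior points of $B$. If $T(x)$ is also a minimizer for $z$, then $c_y(x,T(x))=c_y(z,T(x))$, and so $z=x$. Hence
\begin{equation}\label{eq:T}
c(x,T(x))-c(z,T(x))<\varphi(x)-\varphi(z)\qquad\text{for }x\ne z\text{ in }K_1 .
\end{equation}
For $0<\eps<1$ define an equivariant map $S^\eps$ by
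\[
S_0^\eps(x)=\eta_{x_0}\big((1-\eps)c_x(x_0,S_0(x))+\eps\,c_x(x_0,T(x_0))\big).
\]
Its values lie in $K'=\widehat{K_2\cup B}$, and $S_0^\eps\to S_0$ pointwise as $\eps\to0$. So it suffices to approximate $S^\eps$ by maps \eqref{eq:RSc} with all $F_k$ in $K'$.

Let $Y=S^\eps(X)$ have law $\nu$. For jointly stationary $\tilde X\eqd X$, condition [C2], the optimality of $S$ and \eqref{eq:T} give
\[
E[c(X_0,Y_0)-c(\tilde X_0,Y_0)]\le\eps E[c(X_0,T(X_0))-c(\tilde X_0,T(X_0))]\le0 .
\]
The last inequality is strict unless $\tilde X=X$ a.s. By gluing, the law $\Gamma$ of $(X,Y)$ is the only optimal stationary coupling of $\mu$ and $\nu$.

Let $X^n=(X_0,\dots,X_{n-1})$ and take a $c_n$-optimal coupling of the $n$-dimensional marginals of $\mu$ and $\nu$. By Kantorovich duality for continuous costs on compact spaces (Villani, 2009, Theorem 5.10), it is concentrated on the $c_n$-supergradients of a function
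\[
f_n(x)=\min_{y\in (K')^n}(c_n(x,y)-\psi_n(y)),\qquad x\in E_1^n,
\]
with $\psi_n$ continuous. Realize it as $(X^n,F(X^n,\vartheta))$, with $\vartheta$ uniform on $[0,1]$ and independent of $X$. Extend $F(X^n,\vartheta)$ to a process $Y'\sim\nu$. Let $\Gamma_n$ be the average of the laws of $(X_{k+\cdot},Y'_{k+\cdot})$ over $0\le k<n$.

We have $\int c(x_0,y_0)\,d\Gamma_n\le Ec(X_0,Y_0)$, and all limit points of $(\Gamma_n)$ lie in $M_s(\mu,\nu)$. By uniqueness, $\Gamma_n\to\Gamma$. All first marginals equal $\mu$, so approximating $S_0^\eps$ in $L^1(\mu)$ by continuous functions gives
\[
\frac1n\sum_{k=0}^{n-1}E|F_k(X^n,\vartheta)-S^\eps_k(X)|=\int|y_0-S_0^\eps(x)|\,d\Gamma_n\to0 .
\]
By Fubini's theorem we can fix values $\vartheta=\vartheta_n$ for which the left side still tends to zero and $F(X^n,\vartheta_n)$ is a.s.\ a $c_n$-supergradient of $f_n$ at $X^n$. On the exceptional null set we redefine $F$ as a measurable minimizer in the formula for $f_n$. By stationarity and uniform continuity of $c_x$ on $K_1\times K'$, the argument of $\eta_{X_0}$ in \eqref{eq:RSc} then converges in $L^1$ to $c_x(X_0,S^\eps_0(X))$. Continuity of $\eta$ completes the proof.
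\end{proof}

\appendix
\section*{Appendix}
\section{Equivariant bipartite forests}

We use two known results on a countable nonamenable group $G$.
\begin{itemize}
\item Gaboriau and Lyons (2009, Theorem 1): there is a measurable, essentially free action of the free group on two generators on $([0,1],\mathrm{Leb})^G$ whose orbits are a.s.\ contained in the orbits of the shift.
\item Bowen (2019, Corollary 1.3): every nontrivial i.i.d.\ field on $G$ has every other i.i.d.\ field as a measurable equivariant image.
\end{itemize}

\begin{lemma}\label{lem:forest}
Let $G$ be countable and nonamenable, let $\omega$ be an i.i.d.\ field of fair signs and let $d\ge2$. There are a partition $G=A\cup B$ with $P(e\in A)=\frac12$ and a $d$-regular forest on $G$ whose edges join $A$ to $B$, both measurable equivariant functions of $\omega$.
\end{lemma}

\begin{proof}
By Bowen's theorem we obtain from $\omega$ an i.i.d.\ fair colouring $G=A\cup B$ and, independent of it, an i.i.d.\ uniform field $\vartheta\in[0,1]^G$. Almost surely $h\mapsto h^{-1}\vartheta$ is a bijection from $G$ onto the orbit of $\vartheta$. It carries the Gaboriau--Lyons action to a free action on $G$ which depends equivariantly on $\vartheta$. The free group on two generators contains a free subgroup of infinite rank. Let $a_{ij}$, $1\le i\le d$, $j\ge1$, be free generators of it.

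For fixed $i$ we build a matching in stages. At stage $j$, each unmatched $v\in A$ is matched to $a_{ij}v$ if that vertex is in $B$ and is unmatched. Condition on $\vartheta$. The state of a vertex $g$ after $j-1$ stages depends only on the colours in its orbit under the group generated by $a_{i1},\dots,a_{i,j-1}$. By freeness, the vertices $a_{ij}^{\pm1}g$ lie outside this orbit. It follows by induction that, after $j$ stages, $g$ is unmatched and in $A$ with probability $p_j$, and unmatched and in $B$ with the same probability, where
\[
p_0=\tfrac12,\qquad p_j=p_{j-1}-p_{j-1}^2 .
\]
Since $p_j\to0$, the matching is a.s.\ perfect.

The $d$ matchings use different generators. So they are edge-disjoint and lie in the Schreier graph of a free action of a free group. Their union is the required forest.
\end{proof}

\end{document}
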